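# Short Proofs for Two-variable Dependence Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

Satisfiability and finite satisfiability are NEXP-complete for two-variable dependence logic and undecidable for two-variable independence-friendly logic, and the second logic is strictly more expressive than the first. This note gives a short proof of these results from Lohmann's thesis.

Undecidability is obtained from a single slashed quantifier, without equality and without axiomatizing grids. The NEXP upper bound is proved directly, without the decision procedure for two-variable logic with counting. We also shorten the proof that Poor Man's Dependence Logic is NEXP-complete.

**Keywords:** dependence logic, independence-friendly logic, two-variable logic, satisfiability, expressivity

## 1 Introduction

### 1.1 What can one slash say?

Take the claim

> "*Whoever you are, there is someone to whom all your correspondents write.*"

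Its natural first-order translation $\forall x\exists z\forall y\,(E(x,y)\to E(y,z))$ has three variables. Independence-friendly logic gets by with two, since it can choose a new $x$ while looking only at the old one:

$$\chi\ :=\ \forall x\forall y\,\bigl(\neg E(x,y)\ \vee\ \exists x/\{y\}\,E(y,x)\bigr).$$

We will see that this sentence alone accounts for the undecidability of two-variable independence-friendly logic ($\mathsf{IF}^2$), and that it separates $\mathsf{IF}^2$ from two-variable dependence logic ($\mathsf D^2$).

### 1.2 Two-variable logic

Grädel, Kolaitis and Vardi [GKV97] showed that two-variable first-order logic $\mathsf{FO}^2$ is NEXP-complete. Pratt-Hartmann [PH05] extended this to counting quantifiers and later simplified his proof [PH10]. For finite structures, Benedikt, Lu and Tan [BLT26] gave a further treatment through semilinear sets.

The logics $\mathsf D^2$ and $\mathsf{IF}^2$ were classified by Kontinen, Kuusisto, Lohmann and Virtema [KKLV11] and in Lohmann's thesis [Loh12]. For $\mathsf{IF}^2$, both texts axiomatize grid-like structures and find an isomorphic copy of a grid in each of them. Finite satisfiability then takes a second construction, with tori in [KKLV11] and bordered tilings in [Loh12]. For $\mathsf D^2$, both translate into counting logic and quote [PH05], as does the later generalization [KKV16].

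### 1.3 Results

The following statement collects the two results that the thesis calls main theorems, their finite versions, and the separation derived from them.

**Main Theorem.**

a) *Satisfiability for $\mathsf{IF}^2$ is $\Pi^0_1$-complete, and finite satisfiability is $\Sigma^0_1$-complete.*

b) *Both problems are NEXP-complete for $\mathsf D^2$.*

c) *$\mathsf D^2$ is strictly less expressive than $\mathsf{IF}^2$, even on finite structures.*

For a), we use that the Skolem function of $\chi$ is an endomorphism. Applying it repeatedly to one row of tiles produces all further rows. One reduction then serves both problems (Section 4).

For b), we colour a model so that the two ends of every short path of Skolem-function edges get different colours. Witnesses can then be reassigned without conflicts, and only a linear system is left to solve (Section 5).

The thesis names the NEXP-completeness of Poor Man's Dependence Logic as another main contribution, so Section 6 gives a shorter proof of that as well. The other entries of its modal classification are not treated here.

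### 1.4 Sources

Lemma 2.5 is a version of the usual translation of team semantics [Vää07, KKV16]. The argument for c) is that of [KKLV11], and $\chi$ is a pared-down form of their join formula. Working with homomorphic images of grids, and marking directions by unary predicates, are standard techniques [Ott01, HK14, KK21].

Star types, silent types, colourings and balance equations come from Pratt-Hartmann [PH05, PH10]. His colouring concerns edges that are witnesses in both directions, whereas ours concerns all witness edges. This change removes two steps: the splitting of rare types into singletons, and the cyclic three-part choice of witnesses going back to [GKV97]. His theorem is more general, since it allows counts written in binary. As $\mathsf D^2$ has no such counts, we also do without the sparse-solution theorem used in [PH10].

## 2 Preliminaries

### 2.1 Team semantics

As in [Loh12], formulas are in negation normal form, their only variables are $x$ and $y$, and input vocabularies are relational and at most binary. A *team* $X$ is a set of assignments into a structure $\mathfrak A$, all with the same domain. It satisfies

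- a literal if all its members do;
- $\theta\wedge\eta$ if it satisfies both conjuncts;
- $\theta\vee\eta$ if it is the union of a team satisfying $\theta$ and a team satisfying $\eta$;
- $\forall v\,\theta$ if $\{s(a/v)\mid s\in X,\ a\in A\}$ satisfies $\theta$;
- $\exists v\,\theta$ if $\{s(F(s)/v)\mid s\in X\}$ satisfies $\theta$ for some $F\colon X\to A$.

The logic $\mathsf{IF}^2$ adds quantifiers $\exists v/W$, for which $F$ must take equal values on assignments that agree outside $W$. The variables in $W$ count as free. A slash on a universal quantifier has no effect.

The logic $\mathsf D^2$ instead adds the atoms ${=}(x,y)$, "$y$ is a function of $x$ on $X$", and ${=}(x)$, "$x$ is constant on $X$", and likewise ${=}(y,x)$ and ${=}(y)$. Every other dependence atom in two variables is valid or equivalent to one of these. A negated dependence atom holds only in the empty team.

A sentence is true if $\{\emptyset\}$ satisfies it. We identify teams with domain $\{x,y\}$ with subsets of $A^2$.

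**Proposition 2.1** ([Hod97, Vää07, CDJ09]). *Satisfaction passes to subteams (downward closure). A first-order formula holds in a team iff it holds for each member. A sentence is true iff the team $A^2$ satisfies it.*

### 2.2 Computational problems

Let $T$ be a finite set of square tiles with coloured sides. A *tiling* is a map $\mathbb Z^2\to T$ under which adjacent sides have equal colours. It is *periodic* if it has some period $p\ge1$ in both coordinates. By König's lemma, a tiling exists as soon as a half-plane can be tiled.

**Theorem 2.2** ([Ber66, GK72]). *The existence of a tiling is $\Pi^0_1$-hard. The existence of a periodic tiling is $\Sigma^0_1$-hard.*

A *DQBF instance* consists of Boolean variables $p_1,\dots,p_n$, a number $k\le n$, sets $D_i\subseteq\{p_1,\dots,p_k\}$ for $i>k$, and non-tautological clauses $C_j$. It is *true* if some set $S$ of valuations has the following properties.

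- **(D1)** Every valuation of $p_1,\dots,p_k$ extends to a member of $S$.
- **(D2)** For $i>k$, members of $S$ that agree on $D_i$ agree on $p_i$.
- **(D3)** All members of $S$ satisfy all clauses.

This restates the existence of Skolem functions with argument sets $D_i$. Clause form is no restriction, since subformulas can be named by new variables that depend on all of $p_1,\dots,p_k$.

**Theorem 2.3** ([PRA01]). *Truth of DQBF instances is NEXP-hard.*

**Theorem 2.4** ([Pap81]). *Solvability over $\mathbb N$ of systems of linear equations and inequalities with integer coefficients is in NP.*

### 2.3 A normal form

**Lemma 2.5.** *From a sentence $\varphi$ of $\mathsf D^2$ or $\mathsf{IF}^2$ one can compute in polynomial time a quantifier-free first-order formula $\alpha(x,y)$ such that $\mathfrak A\models\varphi$ iff some expansion of $\mathfrak A$ satisfies $\forall x\forall y\,\alpha$. All relation symbols in $\alpha$ are at most binary. If $\varphi\in\mathsf D^2$, then function symbols occur only in atoms $f(x)=y$ and $f(y)=x$.*

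*Proof.* For each occurrence $\psi$ of a subformula take new symbols $T_\psi$, $U_\psi$ and $f_\psi$. We abbreviate $T_\psi(x,y)$ by $T_\psi$. Let $\alpha$ be the conjunction of $T_\varphi$ and the following formulas. The cases not listed arise by exchanging the roles of the two coordinates.

| $\psi$ | conjunct of $\alpha$ |
|---|---|
| first-order literal | $T_\psi\to\psi$ |
| negated dependence atom | $\neg T_\psi$ |
| ${=}(x,y)$ | $T_\psi\to f_\psi(x)=y$ |
| ${=}(x)$ | $(T_\psi\to U_\psi(x))\wedge(U_\psi(x)\wedge U_\psi(y)\to x=y)$ |
| $\theta\wedge\eta$ | $T_\psi\to T_\theta\wedge T_\eta$ |
| $\theta\vee\eta$ | $T_\psi\to T_\theta\vee T_\eta$ |
| $\forall y\,\theta$ | $(T_\psi\to U_\psi(x))\wedge(U_\psi(x)\to T_\theta)$ |
| $\exists y\,\theta$ | $(T_\psi\to U_\psi(x))\wedge(U_\psi(x)\wedge f_\psi(x)=y\to T_\theta)$ |
| $\exists y/W\,\theta$ | $T_\psi\to T_\theta(x,f_\psi(\bar z))$, where $\bar z$ lists $\{x,y\}\setminus W$ |

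Suppose an expansion satisfies $\forall x\forall y\,\alpha$. Induction on $\psi$, using downward closure, shows that the team $T_\psi$ satisfies $\psi$. Since $T_\varphi=A^2$, the sentence $\varphi$ is true.

Conversely, fix a successful evaluation of $\varphi$ in $A^2$. Let $T_\psi$ be the team in which it evaluates $\psi$, and let $U_\psi$ be the projection of $T_\psi$ to $x$. For ${=}(x,y)$ and $\exists y/W\,\theta$, let $f_\psi$ extend the function supplied by the semantics. For $\exists y\,\theta$, choose $f_\psi$ with $(a,f_\psi(a))\in T_\theta$ for all $a\in U_\psi$. Then every conjunct holds. ∎

## 3 Comparison of IF² and D²

We first confirm the intended meaning of $\chi$.

**Lemma 3.1.** *$\mathfrak A\models\chi$ iff there is a function $d\colon A\to A$ such that $E(a,b)$ implies $E(b,d(a))$.*

*Proof.* By downward closure, $\chi$ holds iff the team $E$ satisfies $\exists x/\{y\}\,E(y,x)$. The choice functions allowed by this quantifier are exactly those of the form $F(a,b)=d(a)$. ∎

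Part c) of the Main Theorem uses Sections 4 and 5, which need only Lemma 3.1 from this section.

**Theorem 3.2.** *Every $\mathsf D^2$ sentence is equivalent to an $\mathsf{IF}^2$ sentence. No $\mathsf D^2$ sentence agrees with $\chi$ on all finite structures.*

*Proof.* On teams with domain $\{x,y\}$, the formula $\exists x/\{y\}\,(x=y)$ says that $y$ equals some function of the old value of $x$. So it is equivalent to ${=}(x,y)$. Similarly, $\exists y/\{x,y\}\,(x=y)$ says that $x$ equals some constant, so it is equivalent to ${=}(x)$. The other two atoms are symmetric, and negated dependence atoms are equivalent to $x\ne x$. Making these replacements in $\forall x\forall y\,\varphi$ proves the first claim.

If $\chi'\in\mathsf D^2$ agreed with $\chi$ on finite structures, then by Lemma 4.2 the map $T\mapsto\chi'\wedge\theta_T$ would reduce periodic tiling to finite satisfiability for $\mathsf D^2$. The former is undecidable, whereas the latter is decidable by Theorem 5.5. ∎

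## 4 Satisfiability and finite satisfiability are undecidable for IF²

Each element will carry a tile and a residue modulo 3. Horizontal edges raise the residue, and vertical edges lower it.

**Definition 4.1.** Given a set $T$ of tiles, take unary symbols $P_{t,r}$ for $t\in T$ and $r\in\mathbb Z_3$, and abbreviate

$$H(x,y):=E(x,y)\wedge\bigvee_{r;\ t_{\rm right}=t'_{\rm left}}\bigl(P_{t,r}(x)\wedge P_{t',r+1}(y)\bigr),$$

$$V(x,y):=E(x,y)\wedge\bigvee_{r;\ t_{\rm top}=t'_{\rm bottom}}\bigl(P_{t,r}(x)\wedge P_{t',r-1}(y)\bigr).$$

The $\mathsf{FO}^2$ sentence $\theta_T$ says that every element satisfies exactly one $P_{t,r}$, and that

$$\forall x\forall y\,\bigl(E(x,y)\to H(x,y)\vee V(x,y)\bigr)\ \wedge\ \forall x\,\bigl(\exists y\,H(x,y)\wedge\exists y\,H(y,x)\wedge\exists y\,V(x,y)\bigr).$$

**Lemma 4.2.** *The sentence $\chi\wedge\theta_T$ has a model iff $T$ has a tiling. It has a finite model iff $T$ has a periodic tiling.*

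*Proof.* Given a tiling, draw edges from each $(i,j)\in\mathbb Z^2$ to $(i+1,j)$ and $(i,j+1)$. Label $(i,j)$ with its tile and the residue of $i-j$. This is a model, with $d(i,j)=(i+1,j+1)$. If the tiling has period $p$, the same definition works on $(\mathbb Z_{3p})^2$.

Conversely, take a model and a function $d$ as in Lemma 3.1. An element $a$ of residue $r$ has successors of residues $r+1$ and $r-1$, and both have an edge to $d(a)$. Every edge changes the residue, so $d(a)$ has residue $r$. Thus $d$ preserves residues.

An edge $(a,b)$ yields the edge $(b,d(a))$, which in turn yields the edge $(d(a),d(b))$. Comparing residues gives

$$H(a,b)\ \Longrightarrow\ V(b,d(a))\ \text{ and }\ H(d(a),d(b)).\tag{1}$$

Choose elements $a_i$ for $i\in\mathbb Z$ with $H(a_i,a_{i+1})$, and put

$$g(i,j):=d^{\,j}(a_{i-j})\qquad(i\in\mathbb Z,\ j\in\mathbb N).$$

Applying (1) $j$ times gives $H(g(i-1,j),g(i,j))$. Since $d(g(i-1,j))=g(i,j+1)$, one more application gives $V(g(i,j),g(i,j+1))$. So placing the tile of $g(i,j)$ at $(i,j)$ tiles a half-plane, and $T$ has a tiling.

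If the model is finite, then $H$ has a cycle, say of length $\ell$, and we let the $a_i$ run around it. The powers of $d$ are eventually periodic, so $d^{\,q+p}=d^{\,q}$ for some $q$ and some positive multiple $p$ of $\ell$. On the half-plane $j\ge q$, the map $g$ then has period $p$ in both coordinates. Repeating one $p\times p$ block gives a periodic tiling. ∎

**Theorem 4.3.** *Satisfiability for $\mathsf{IF}^2$ is $\Pi^0_1$-complete and finite satisfiability is $\Sigma^0_1$-complete. This holds already for equality-free sentences with one binary symbol and one slashed quantifier.*

*Proof.* Hardness follows from Lemma 4.2 and Theorem 2.2. Lemma 2.5 reduces the two problems to first-order satisfiability and finite satisfiability. The first is in $\Pi^0_1$ by the completeness theorem, and the second is in $\Sigma^0_1$ by enumerating finite structures. ∎

## 5 Satisfiability is NEXP-complete for D²

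Fix $\varphi\in\mathsf D^2$ and take $\alpha$ from Lemma 2.5, with function symbols $f_1,\dots,f_m$. Replace each atom $f_i(u)=v$ by $F_i(u,v)$, so that $\alpha$ becomes relational. Add $2(m+m^2)+1$ *spare* unary symbols to the vocabulary.

In this section a *model* is a structure that satisfies $\forall x\forall y\,\alpha$ and in which each $F_i$ is the graph of a total function. We must decide whether a (finite) model exists. Write $a\to b$, and call $b$ a *successor* of $a$, if $a\ne b$ and $F_i(a,b)$ holds for some $i$.

### 5.1 Types and colours

**Definition 5.1.** A *1-type* is the complete atomic description of an element. A *2-type* is that of an ordered pair of distinct elements. We admit only types whose one- or two-element structure satisfies $\forall x\forall y\,\alpha$.

The *source* and *target* of a 2-type $\mu$ are the 1-types of its first and second element, and $\mu^{-1}$ describes the reversed pair. We call $\mu$ an *arrow* if it contains some $F_i(x,y)$. An arrow $\mu$ is *two-way* if $\mu^{-1}$ is also an arrow, and *one-way* otherwise. If neither $\mu$ nor $\mu^{-1}$ is an arrow, then $\mu$ is *silent*.

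**Lemma 5.2.** *In every model the spare symbols can be reinterpreted so that*

$$\text{if } a\ne c,\text{ and } a\to c \text{ or } a\to b\to c,\text{ then } a \text{ and } c \text{ have different 1-types.}\tag{2}$$

*Proof.* Join each element to the at most $m+m^2$ other elements that it reaches in one or two steps. A subgraph with $n$ vertices has at most $n(m+m^2)$ edges, and hence a vertex of degree at most $2(m+m^2)$. By induction, every finite subgraph has a proper colouring with $2(m+m^2)+1$ colours. By compactness, so has the whole graph. Let the spare symbols name the colours. ∎

### 5.2 Plans

A star lists the arrows leaving an element without naming their endpoints. A plan gives a star to every element.

**Definition 5.3.** A *star* is a pair $(\pi,M)$, where $\pi$ is a 1-type and $M$ is a set of arrows with source $\pi$, subject to two conditions.

- **(S1)** For each $i$, the atom $F_i(x,y)$ lies in no member of $M$ if $F_i(x,x)\in\pi$, and in exactly one member otherwise.
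- **(S2)** No member of $M$ has target $\pi$. No two-way member shares its target with another member.

Suppose a star $(\pi_a,M_a)$ is given for each element $a$ of a non-empty set $A$. Let $A_\rho:=\{b\mid\pi_b=\rho\}$, and let $k_a(\rho)$ be the number of members of $M_a$ with target $\rho$. This family is a *plan on $A$* if the following hold.

- **(P1)** For each two-way $\mu$, the sets $\{a\mid\mu\in M_a\}$ and $\{b\mid\mu^{-1}\in M_b\}$ have the same cardinality.
- **(P2)** If $M_a$ has a one-way member with target $\rho$, then at least $k_a(\rho)$ elements $b\in A_\rho$ satisfy $k_b(\pi_a)=0$.
- **(P3)** If $a\ne b$ and no silent type has source $\pi_a$ and target $\pi_b$, then $k_a(\pi_b)=|A_{\pi_b}|$ or $k_b(\pi_a)=|A_{\pi_a}|$.

**Lemma 5.4.** *There is a model with domain $A$ iff there is a plan on $A$.*

*Proof.* "⇒": Take a model satisfying (2). Let $\pi_a$ be the 1-type of $a$, and let $M_a$ consist of the 2-types of the pairs $(a,b)$ with $a\to b$. Since the $F_i$ are functions, (S1) holds and different successors of $a$ give different 2-types. Hence $k_a(\rho)$ counts the successors of $a$ in $A_\rho$.

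(S2): The first part is immediate from (2). If $(a,b)$ is two-way and $b'$ is another successor of $a$, then $b\to a\to b'$, so $\pi_b\ne\pi_{b'}$.

(P1): Both sets are in bijection with the set of pairs of type $\mu$.

(P2): By (S2), each of the $k_a(\rho)$ successors $b\in A_\rho$ of $a$ is reached by a one-way arrow. If $b\to c$ with $\pi_c=\pi_a$, then (2) gives $c=a$, which makes that arrow two-way. So $k_b(\pi_a)=0$.

(P3): The pair $(a,b)$ is not silent, so by symmetry assume $a\to b$. Let $b'\in A_{\pi_b}$. Then $b'\ne a$ by (2), and $(a,b')$ is not silent either. So $a\to b'$ or $b'\to a$. In the second case $b'\to a\to b$ forces $b'=b$. Thus every element of $A_{\pi_b}$ is a successor of $a$.

"⇐": Give each $a$ the 1-type $\pi_a$. For each $\mu\in M_a$, say with target $\rho$, the element $a$ *picks* a partner $b\in A_\rho$, and $(a,b)$ receives the type $\mu$. Partners are picked as follows.

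- For two-way arrows, use bijections given by (P1), taking those for $\mu$ and $\mu^{-1}$ to be mutually inverse. This is possible because $\mu\ne\mu^{-1}$ by (S2).
- For the one-way members of $M_a$ with target $\rho$, use distinct elements $b\in A_\rho$ with $k_b(\pi_a)=0$. These exist by (P2).

By (S2), no element picks itself or picks the same partner twice. Suppose that $a$ picks $b$ for $\mu$ and $b$ picks $a$ for $\nu$. Then $k_b(\pi_a)>0$, so $\mu$ is two-way. Hence $b$ picks $a$ for $\mu^{-1}$, and so $\nu=\mu^{-1}$. The assigned types are therefore consistent.

Now let $a\ne b$, where neither picks the other. Then $k_a(\pi_b)<|A_{\pi_b}|$ and $k_b(\pi_a)<|A_{\pi_a}|$. So (P3) provides a silent type for this pair, and we assign it.

The resulting structure realizes only admitted types, so it satisfies $\forall x\forall y\,\alpha$. Since two-way picks are mutual, the successors of $a$ are exactly the partners it picked, one for each member of $M_a$. By (S1), each $F_i$ is the graph of a total function. ∎

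### 5.3 The decision procedure

**Theorem 5.5.** *Satisfiability and finite satisfiability for $\mathsf D^2$ are NEXP-complete.*

*Proof.* For the upper bound, Lemma 5.4 and the Löwenheim–Skolem theorem show that it suffices to look for an at most countable plan, or for a finite one. By (S1), a star has at most $m$ arrows. It therefore has a description of polynomial length, and all stars can be listed in exponential time.

Let $n_\sigma$ stand for the number of elements with star $\sigma$. For each $\sigma$, guess one of the constraints

$$n_\sigma=0,\quad\dots,\quad n_\sigma=m+1,\qquad m+2\le n_\sigma<\aleph_0,\qquad n_\sigma=\aleph_0.$$

The last one is not allowed for finite satisfiability.

Since $k_a(\rho)\le m$, non-emptiness, (P2) and (P3) are unaffected by replacing each $n_\sigma$ with $\min(n_\sigma,m+2)$. So they can be checked from the guess. Condition (P1) consists of the equations

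$$\sum_{(\pi,M):\ \mu\in M}n_{(\pi,M)}\ =\sum_{(\pi,M):\ \mu^{-1}\in M}n_{(\pi,M)}\qquad(\mu\text{ two-way}).$$

Reject if some equation has an infinite term on exactly one side, and delete those with infinite terms on both sides. The remaining equations, together with the guessed constraints on the finite unknowns, form a linear system over $\mathbb N$ of exponential size. By Theorem 2.4, its solvability can be verified in nondeterministic exponential time.

The lower bound is known already for $\mathsf{FO}^2$ (see [GKV97]) and follows quickly from Theorem 2.3. Read the variables $p_i$ of a DQBF instance as unary predicates, so that each element carries a valuation. Then (D2) and (D3) are universal $\mathsf{FO}^2$ sentences of polynomial size. Condition (D1) is expressed by

$$\bigwedge_{i\le k}\forall x\exists y\,\Bigl(\bigl(p_i(x)\leftrightarrow\neg p_i(y)\bigr)\wedge\bigwedge_{j\le k,\ j\ne i}\bigl(p_j(x)\leftrightarrow p_j(y)\bigr)\Bigr).$$

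If the instance is true, then $S$ itself is a finite structure satisfying these sentences. Conversely, the valuations occurring in any structure that satisfies them form a suitable set $S$. ∎

Theorems 4.3, 5.5 and 3.2 together prove the Main Theorem.

## 6 Poor man's dependence logic

In modal dependence logic [Vää08], a team is a set $X$ of worlds in a Kripke structure with accessibility relation $R$. Literals and connectives are read as before. The team satisfies

- ${=}(\bar q,q)$ if worlds of $X$ that agree on $\bar q$ agree on $q$;
- $\Box\psi$ if the set $R(X)$ of all successors satisfies $\psi$;
- $\Diamond\psi$ if some subset of $R(X)$ containing a successor of each world of $X$ satisfies $\psi$;
- a *classical* disjunction if it satisfies one of the disjuncts.

Downward closure holds here too. Satisfiability in a non-empty team therefore amounts to satisfiability in a single world.

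The reduction below uses Hemaspaandra's tree formula [Hem01] and the clause flags of Lohmann and Vollmer [LV10, Loh12]. The change is to put the tree behind an extra diamond, so that the flag witnesses can lie outside it. The unravelling, pruning and exchange arguments of the original proof are then not needed.

**Theorem 6.1.** *Satisfiability is NEXP-complete for every operator fragment of modal dependence logic that has $\Box$, $\Diamond$, $\wedge$, atomic negation and dependence atoms.*

*Proof.* The upper bound follows Sevenster [Sev09]. An evaluation uses one team for each occurrence of a subformula. So a team satisfies $\varphi$ iff it satisfies some formula obtained by

- keeping one side of each classical disjunction,
- replacing negated dependence atoms with $\bot$, and
- replacing each remaining occurrence of ${=}(\bar q,q)$ with $q\leftrightarrow h(\bar q)$ for a Boolean function $h$.

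Guess such a formula. It is an ordinary modal formula of at most exponential length with at most $|\varphi|$ modal operators. If it is satisfiable, it has a tree model of depth and branching at most $|\varphi|$, which we guess and check.

For the lower bound, take a DQBF instance and a new proposition $e_j$ for each clause. Let $\overline{C_j}$ be the conjunction of the complements of the literals of $C_j$, and put

$$\psi:=\bigwedge_{i\le k}\Box^{i-1}\bigl(\Diamond\Box^{k-i}p_i\wedge\Diamond\Box^{k-i}\neg p_i\bigr)\ \wedge\ \Box^k\Bigl(\bigwedge_{i>k}{=}(D_i,p_i)\wedge\bigwedge_j\neg e_j\Bigr),$$

$$\varphi:=\Diamond\psi\ \wedge\ \bigwedge_j\Bigl(\Diamond^{k+1}\bigl(\overline{C_j}\wedge e_j\bigr)\wedge\Box^{k+1}{=}(\mathrm{Var}(C_j),e_j)\Bigr).$$

Suppose $S$ satisfies (D1)–(D3). Take the complete binary tree of depth $k$, and label the leaf with address $v\in\{0,1\}^k$ by a member of $S$ extending $v$. Attach this tree below a new root. For each $j$, also attach to the new root a path of length $k+1$ whose last world falsifies $C_j$. Make each $e_j$ true exactly where $C_j$ fails. Then the new root satisfies $\varphi$.

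Conversely, let $\{w\}$ satisfy $\varphi$. Then $\{u\}$ satisfies $\psi$ for some successor $u$ of $w$. Let $S$ be the set of valuations occurring in $R^k(u)$. For (D1), walk down from $u$ and use the $i$-th tree conjunct at step $i$ to fix the value of $p_i$. Condition (D2) is asserted by $\psi$.

For (D3), note that $R^{k+1}(w)$ includes $R^k(u)$ and contains a world satisfying $\overline{C_j}\wedge e_j$. A world of $R^k(u)$ falsifying $C_j$ would agree with that world on $\mathrm{Var}(C_j)$ but not on $e_j$. This contradicts the dependence atom in $\varphi$. ∎

## 7 Conclusion

The table compares the two routes to each result.

| Result | Proof in [Loh12] | Proof here |
|---|---|---|
| $\mathsf{IF}^2$, satisfiability | seven groups of grid axioms and an inductive construction of a grid component | the map $g(i,j)=d^{\,j}(a_{i-j})$ |
| $\mathsf{IF}^2$, finite satisfiability | an additional reduction through bordered tilings | the same sentence and the same map |
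| $\mathsf D^2$, both problems | translation into counting logic, then [PH05] | Lemmas 5.2 and 5.4, then a linear system |
| Poor man's logic | normalizing a model to a binary tree | reading off the valuations in $R^k(u)$ |
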